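\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\z}{\mathbf z}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\oF}{\overline F}

\begin{document}
\title[Large deviations and ruin for heavy-tailed time series]
{Large deviations and ruin for heavy-tailed time series: exact conditions and the optimal $\rho$-mixing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikosch and Wintenberger derived large deviations for functionals of a regularly varying time series under an anti-clustering condition, and ruin asymptotics under two further hypotheses. We replace these hypotheses by weaker ones which are necessary and sufficient for the large deviation theorem, in a general class of sequence norms. We then show that no hypothesis of this kind is needed under Ibragimov's condition $\sum_j\rho(2^j)<\infty$: regular variation already determines the large deviations of cluster functionals, sums and suprema, and the ruin probability. For every slower mixing rate there is a counterexample. The main tool is a Hoffmann-J{\o}rgensen inequality for $\rho$-mixing sequences, which also removes the exponent $2/p$ from the mixing rate in Shao's Rosenthal inequality.
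\end{abstract}
\maketitle

\section{Background and motivation}

A large value of a sum of iid regularly varying random variables is typically due to one summand; see Nagaev \cite{Na}. Under dependence, a cluster of large values takes the place of this summand; see Davis and Hsing \cite{DH}, Jakubowski \cite{Jak} and Mikosch and Wintenberger \cite{MW13}. A common source for such results was found by Mikosch and Wintenberger \cite{MW}. Their main result, Theorem~3.1, gives the large deviations of bounded functionals that depend only on the cluster of large values. They deduced from it the tail of the supremum of a random walk (Theorem~4.5) and the asymptotic ruin probability (Theorem~4.9). Besides regular variation, three hypotheses enter: anti-clustering, negligibility of truncated sums, and a moment condition on the spectral tail process.

The theorem has been extended several times. Basrak et al.\ \cite{BPS} and Kulik and Soulier \cite{KS} state it as convergence of measures on a space of sequences tending to zero. Buritic\'a et al.\ \cite{BMW} prove it in $\ell^p$, and Freitas et al.\ \cite{FFMT} give a version with error terms for dynamical systems. All these results assume anti-clustering, and the $\ell^p$ version also assumes a truncation condition. Such assumptions are usually checked one class of models at a time, often through drift conditions; see \cite{MW13,MWbook}. The examples of Smith \cite{Sm} and Bai et al.\ \cite{BKW} show that anti-clustering cannot simply be omitted.

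We determine when these hypotheses are needed. Theorem~\ref{th:iff} gives necessary and sufficient conditions for the large deviation theorem, in any norm from a class containing the supremum norm, the $\ell^p$ norms and the norm that governs partial sums. It involves neither truncated sums nor a moment assumption. Theorem~\ref{th:mix} shows that anti-clustering is automatic under the mixing condition of Ibragimov's central limit theorem \cite{Ib}, and that the second condition then follows from a weak law of large numbers. Theorem~\ref{th:sharp} shows that this mixing rate is optimal. In particular, \emph{every centered regularly varying sequence with index $\alpha>1$ that satisfies Ibragimov's condition obeys the ruin formula of \cite{MW}}, and the formula remains valid when the drift tends to zero.

Throughout, $(X_t)_{t\in\Z}$ is strictly stationary with values in $\R^d$. We put
\[
\oF(x)=\P(|X_0|>x),\qquad S_n=X_1+\dots+X_n,\qquad M_{s,t}=\max_{s\le i\le t}|X_i|,\qquad M_n=M_{1,n},
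\]
with $S_0=0$ and $M_{s,t}=0$ for $s>t$. Following Basrak and Segers \cite{BS}, we say that {\bf(RV$_\alpha$)} holds if, given $|X_0|>x$, the finite-dimensional distributions of $(x^{-1}X_t)$ converge as $x\to\infty$ to those of a \emph{tail process} $Y=(Y_t)$ with $\P(|Y_0|>y)=y^{-\alpha}$, $y\ge1$. The \emph{spectral tail process} $\Theta=Y/|Y_0|$ is then independent of $|Y_0|$. We choose $a_n$ with $n\oF(a_n)\to1$. Potter's bounds \cite{BGT} give
\begin{equation}\label{eq:potter}
\oF(x/\lambda)\le C\lambda^{\alpha+1}\oF(x),\qquad x>0,\ \lambda\ge1 .
\end{equation}
The letter $C$ denotes finite constants that may change between occurrences.

Section~\ref{sec:prel} introduces the spaces and conditions. The main theorems are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. The proofs are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

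\subsection{Sequence spaces and the cluster measure}
Intervals are intervals of integers. For $\z=(z_t)\in(\R^d)^\Z$, let $\z_I$ be the sequence equal to $\z$ on $I$ and to zero elsewhere. A norm on the finitely supported sequences is \emph{admissible} if it is shift invariant, $\|\z_{\{0\}}\|=|z_0|$, and $\|\z_I\|\le\|\z\|$ for all intervals $I$. Then $\|\z\|_\infty\le\|\z\|\le\|\z\|_1$. Examples are the $\ell^p$ norms, $1\le p\le\infty$, and
\[
\|\z\|_S=\sup_{s\le t}|z_s+\dots+z_t| .
\]
For an admissible norm define
\[
R_k(\z)=\sup\{\|\z_I\|: I\text{ a finite interval disjoint from }[-k,k]\},\qquad \B=\{\z: R_k(\z)\to0\}.
\]
With $\|\z\|=\lim_k\|\z_{[-k,k]}\|$, the set $\B$ is a separable normed space whose Borel sets are generated by the coordinates, and
\begin{equation}\label{eq:R}
\|\z-\z_{[-k,k]}\|\le2R_k(\z).
\end{equation}
For $\|\cdot\|_S$, the space $\B$ consists of the sequences whose series converges, possibly only conditionally.

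If $\Theta_t\to0$ a.s.\ as $t\to\infty$, then $\|\Theta\|_\alpha^\alpha=\sum_{t\in\Z}|\Theta_t|^\alpha<\infty$ a.s.; see Janssen \cite{Jan} and \cite[Proposition~3.2]{BMW}. In this case let
\[
Q=\Theta/\|\Theta\|_\alpha,\qquad \nu^*=\int_0^\infty\P(yQ\in\cdot)\,d(-y^{-\alpha}).
\]
The representation of the tail measure in Planini\'c and Soulier \cite[Section~3]{PS} says that, for $\vep>0$ and measurable $H\ge0$,
\begin{equation}\label{eq:palm}
\int\sum_{j\in\Z}H\big((z_{j+t})_{t\in\Z}\big)\1_{|z_j|>\vep}\;\nu^*(d\z)=\vep^{-\alpha}\,\E H(\vep Y).
\end{equation}

\subsection{Anti-clustering and small values}
Let $\Lambda_n\subset(0,\infty)$ be non-empty sets with $\inf\Lambda_n\to\infty$. The anti-clustering condition of \cite{MW} is
\begin{equation}\tag{AC}
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{x\in\Lambda_n}\P\big(M_{k,n}>\delta x\mid|X_0|>\delta x\big)=0,\qquad\delta>0 .
\end{equation}
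It implies the averaged condition
\begin{equation}\tag{AC$_0$}
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{x\in\Lambda_n}\frac1n\sum_{j=0}^{n-1}\P\big(M_{k,j}>\delta x\mid|X_0|>\delta x\big)=0,\qquad\delta>0 .
\end{equation}
Our second condition says that a stretch of large norm contains a large value. Let $E_n(y,y')$ be the event that some interval $I\subset[1,n]$ has $\|X_I\|>y$ and $\max_{t\in I}|X_t|\le y'$. The condition is
\begin{equation}\tag{LV}
\lim_{\vep\downarrow0}\limsup_{n\to\infty}\sup_{x\in\Lambda_n}\frac{\P(E_n(\delta x,\vep x))}{n\oF(x)}=0,\qquad\delta>0 .
\end{equation}
It always holds for the supremum norm. On an interval as in $E_n(\delta x,\vep x)$, truncation at $\vep x$ changes nothing. Hence (LV) follows from the vanishing-small-values condition of \cite[Theorem~4.5]{MW} for $\|\cdot\|_S$, and from the condition ${\bf CS}_p$ of \cite{BMW} for $\|\cdot\|_p$.

\subsection{Mixing conditions}
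The coefficient $\rho(g)$, $g\ge1$, is the supremum of the correlations between square integrable functions of $(X_t)_{t\le0}$ and of $(X_t)_{t\ge g}$. \emph{Ibragimov's condition} is
\begin{equation}\tag{I}
\sum_{j=0}^\infty\rho(2^j)<\infty .
\end{equation}
Under (I),
\[
\kappa(g)=2\sum_{j\ge0:\;2^{j+2}>g}\rho(2^j)\to0,\qquad g\to\infty .
\]
We use the case of second moments in Shao \cite[Theorem~1.1]{Sh}: under (I), if $\xi_t=\varphi(X_t)$ is real-valued, centered and square integrable, then
\begin{equation}\label{eq:shao}
\E\max_{t\le n}(\xi_1+\dots+\xi_t)^2\le Cn\,\E\xi_0^2,
\end{equation}
where $C$ depends only on $\rho(\cdot)$.

\section{Exact conditions for large deviations of heavy-tailed time series}\label{sec:main}

When $Q\in\B$ a.s., let $\mathcal H$ be the class of bounded, shift invariant Borel functions $f:\B\to\mathbb C$ that vanish near the origin and are continuous $\nu^*$-a.e.

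\begin{theorem}\label{th:iff}
Assume {\bf(RV$_\alpha$)} for some $\alpha>0$ and fix an admissible norm. The following statements are equivalent.
\begin{enumerate}
\item[\rm1.] Conditions {\rm(AC$_0$)} and {\rm(LV)} hold.
\item[\rm2.] Almost surely $\Theta_t\to0$ and $Q\in\B$, we have $\E\|Q\|^\alpha<\infty$, and
\begin{equation}\label{eq:LD}
\sup_{x\in\Lambda_n}\Big|\frac{\E f(x^{-1}X_{[1,n]})}{n\oF(x)}-\nu^*(f)\Big|\to0,\qquad f\in\mathcal H .
\end{equation}
\end{enumerate}
\end{theorem}
See Section~\ref{sec:p1} for the proof.

\begin{remark}
The functionals in \cite[Theorem~3.1]{MW} depend only on the stretch between the first and the last entry exceeding some $\vep$ in modulus. With a.e.\ continuity understood relative to the limit measure, they belong to $\mathcal H$ for the supremum norm. For them, \eqref{eq:palm} and a telescoping sum give
\[
\nu^*(f)=\int_0^\infty\E\big[f(y\Theta_{[0,\infty)})-f(y\Theta_{[1,\infty)})\big]\,d(-y^{-\alpha}),
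\]
the limit in \cite{MW}. So Theorem~\ref{th:iff} contains that result, and also the convergence in \cite[Theorem~2.1]{BMW} for $p\ge1$. For the supremum norm the sufficiency part is close to \cite{BPS,KS}, and the gain is the converse. For $\|\cdot\|_S$ the hypotheses are strictly weaker than those of \cite{MW}; see Example~\ref{ex:diff}.
\end{remark}

The next theorem dispenses with anti-clustering and with conditions on small values.

\begin{theorem}\label{th:mix}
Let $\Lambda_n=[x_n,\infty)$ and assume
\begin{enumerate}
\item[\rm1.] {\bf(RV$_\alpha$)} for some $\alpha>0$,
\item[\rm2.] Ibragimov's condition {\rm(I)},
\item[\rm3.] $p_n=n\oF(x_n)\to0$.
\end{enumerate}
Then {\rm(AC)} holds, and hence so does \eqref{eq:LD} for the supremum norm. More precisely, with $C$ depending only on $\rho(\cdot)$,
\begin{equation}\label{eq:acbound}
\P(M_{k,n}>y\mid|X_0|>y)\le C\big(\kappa(k)+n\oF(y)\big)^{1/2},\qquad n\ge k\ge2,\ y>0 .
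\end{equation}
If an admissible norm satisfies in addition
\begin{enumerate}
\item[\rm4.] $\|X_{[1,n]}\|=O_\P(x_np_n^\eta)$ for some $\eta>0$,
\end{enumerate}
then {\rm(LV)} and statement~{\rm2} of Theorem~\ref{th:iff} hold for this norm.
\end{theorem}
The proof occupies Sections~\ref{sec:p2} and~\ref{sec:p3}. Condition~4 concerns only the typical size of the norm; it requires no estimate of a small probability.

Bradley \cite{Br} showed that the rate in (I) is essentially sharp for the central limit theorem. It is also the exact boundary here.

\begin{theorem}\label{th:sharp}
Let $\alpha>0$ and let $r:\mathbb N\to(0,1]$ be non-increasing with $\sum_jr(2^j)=\infty$. There is a non-negative, geometrically $\beta$-mixing stationary sequence satisfying {\bf(RV$_\alpha$)}, with $\Theta_t=0$ for $t\ne0$ and $\rho(g)\le r(g)$ for all $g\ge1$, such that:
\begin{enumerate}
\item[\rm1.] $\P(M_n>x_n)/(n\oF(x_n))\to2/3$ whenever $n\oF(x_n)\to0$ and $\log x_n=o(n)$;
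\item[\rm2.] if $\alpha>1$, then for all $c>0$,
\[
\liminf_{u\to\infty}\frac{\P(\sup_{t\ge0}(S_t-t\,\E X_0-ct)>u)}{u\oF(u)}\ge\frac{1+2^\alpha}{3}\cdot\frac1{(\alpha-1)c}.
\]
\end{enumerate}
\end{theorem}
The construction is in Section~\ref{sec:p4}. For this tail process, \eqref{eq:LD} would give the limit $1$ in part~1, and the ruin formula \eqref{eq:ruin} below would give $1/((\alpha-1)c)$ in part~2. Thus both fail.

\section{Applications}\label{sec:appl}

\subsection{Point processes and the extremal index}
The convergence theorem of Davis and Hsing \cite{DH}, in the form of \cite[Theorem~4.5]{BS}, assumes {\bf(RV$_\alpha$)}, a block mixing condition, and two-sided anti-clustering at the levels $\delta a_n$ over blocks of length $m_n=o(n)$. Condition (I) implies strong mixing, which gives the block condition for some such $m_n\to\infty$. Anti-clustering for every $m_n=o(n)$ follows from \eqref{eq:acbound}, applied to $(X_t)$ and to $(X_{-t})$. This proves the following.

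\begin{corollary}
Under {\bf(RV$_\alpha$)} and {\rm(I)}, the point processes with atoms $a_n^{-1}X_t$, $1\le t\le n$, converge to the Poisson cluster process of \cite{DH,BS}, and $(|X_t|)$ has extremal index $\E\|Q\|_\infty^\alpha$.
\end{corollary}

\subsection{Large deviations for sums and their suprema}
For a real sequence with convergent series, put $h(\z)=\sup_j\sum_{t\le j}z_t\ge0$. If $H:\B\to\R$ is continuous, shift invariant and positively homogeneous, then $\1_{H>1}\in\mathcal H$ and $\nu^*(H>1)=\E H(Q)_+^\alpha$. Hence, under (AC$_0$) and (LV) for $\|\cdot\|_S$, we have for $\theta\in\R^d$, uniformly for $x\in\Lambda_n$,
\begin{equation}\label{eq:sums}
\frac{\P(\theta'S_n>x)}{n\oF(x)}\to\E\Big(\sum_{t\in\Z}\theta'Q_t\Big)_+^\alpha,\qquad
\frac{\P(\max_{t\le n}\theta'S_t>x)}{n\oF(x)}\to\E h(\theta'Q)^\alpha ,
\end{equation}
and both limits are finite.

\begin{corollary}\label{co:sums}
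Assume {\bf(RV$_\alpha$)} and {\rm(I)}, and let $\Lambda_n=[x_n,\infty)$ and $\delta>0$. The equivalent statements of Theorem~\ref{th:iff} hold in the following cases.
\begin{enumerate}
\item[\rm1.] For $\|\cdot\|_S$, if $x_n/a_n\to\infty$ when $\alpha<2$, and $x_n\ge n^{1/2+\delta}$ when $\alpha\ge2$. Here we assume $\E X_0=0$ if $\alpha>1$, and that $X_0$ is symmetric if $\alpha=1$. In particular, \eqref{eq:sums} holds.
\item[\rm2.] For $\|\cdot\|_p$, $1\le p<\infty$, if $x_n/a_n\to\infty$ when $p>\alpha$, and $x_n\ge n^{1/p+\delta}$ when $p\le\alpha$.
\end{enumerate}
\end{corollary}
We prove this in Section~\ref{sec:p5}. For $\alpha<2$, part~1 covers the whole region $n\oF(x_n)\to0$. For $\alpha>2$ we do not reach the boundary $C\sqrt{n\log n}$ known for independent and $k$-dependent sequences \cite{Na,MW}.

\subsection{Ruin probabilities}
Let $d=1$. For $u,c>0$ and $T\in(0,\infty]$ put
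\[
\psi(u,c,T)=\P\Big(\sup_{0\le t\le Tu/c}(S_t-ct)>u\Big).
\]

\begin{theorem}\label{th:ruin}
Assume {\bf(RV$_\alpha$)} with $\alpha>1$ and let $T\in(0,\infty]$. The relation
\begin{equation}\label{eq:ruin}
\frac{c\,\psi(u,c,T)}{u\oF(u)}\to\frac{\E h(Q)^\alpha}{\alpha-1}\big(1-(1+T)^{1-\alpha}\big)<\infty,\qquad u\to\infty,
\end{equation}
holds in each of the following senses.
\begin{enumerate}
\item[\rm1.] For fixed $c>0$, if {\rm(AC$_0$)} and {\rm(LV)} hold for $\|\cdot\|_S$ and $\Lambda_n=[C_1n,C_2n]$, for all $0<C_1<C_2$.
\item[\rm2.] Uniformly for $u^{-\gamma}\le c\le c_0$, where $0<\gamma<\min(\alpha,2)-1$ and $c_0>0$, if $\E X_0=0$ and {\rm(I)} holds.
\end{enumerate}
\end{theorem}
See Section~\ref{sec:p6} for the proof. Theorem~4.9 of \cite{MW} is part~1 with $T=\infty$, under stronger versions of (AC$_0$) and (LV) and the additional assumption
\begin{equation}\label{eq:mom}
\E\Big(\sum_{t\ge1}|\Theta_t|\Big)^{\alpha-1}<\infty .
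\end{equation}
Under \eqref{eq:mom}, $\E h(Q)^\alpha=\E[h(\Theta_{[0,\infty)})^\alpha-h(\Theta_{[1,\infty)})^\alpha]$, which is the constant in \cite{MW}; see \cite[Section~3]{PS}.

\begin{example}
Let $X_t$ be a function of the state at time $t$ of a stationary Markov chain with transition operator $P$. Suppose that some power of $P$ has norm less than one on the centered square integrable functions. Then $\rho(g)$ decays geometrically. This includes all reversible geometrically ergodic chains; see Roberts and Rosenthal \cite{RR}. For such sequences, regular variation and the centering conditions suffice for Corollary~\ref{co:sums} and Theorem~\ref{th:ruin}. No drift condition on the moments of $X_t$ and no regeneration scheme is required.
\end{example}

\begin{example}\label{ex:diff}
Let $(Z_t)$ be iid standard $\alpha$-Fr\'echet, $\alpha>1$. Put $b_j=1/j$ for odd $j\ge1$ and $b_j=0$ otherwise, $V_t=\sup_jb_jZ_{t-j}$ and $X_t=V_t-V_{t-1}$. As a linear image of a moving maximum, $(X_t)$ satisfies {\bf(RV$_\alpha$)}, $\oF(x)\sim Cx^{-\alpha}$, and $Q$ is a random shift of a positive multiple of $(b_t-b_{t-1})$. Thus $\sum_{t\ge1}|\Theta_t|=\infty$ a.s.\ and \eqref{eq:mom} fails.

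Separating the cases of one and of two responsible innovations gives
\[
\P\Big(V_0>y,\max_{k\le t\le n}V_t>y\Big)\le y^{-\alpha}\sum_{j>k}j^{-\alpha}+Cny^{-2\alpha}.
\]
Since $|X_t|\le V_t\vee V_{t-1}$, this yields (AC) for $\Lambda_n=[C_1n,C_2n]$. On $E_n(\delta x,\vep x)$ for $\|\cdot\|_S$, the non-negative sequence $V$ changes by more than $\delta x$ in steps of size at most $\vep x$. It therefore exceeds $\delta x/2$ at two times in $[0,n]$ at distance $[\delta/(2\vep)]$, and the same bound yields (LV). So \eqref{eq:ruin} holds, with a positive limit.
\end{example}

\subsection{A Rosenthal inequality}
The method also gives a moment inequality in which regular variation plays no role.

\begin{corollary}\label{co:ros}
Let $(X_t)$ be real-valued and centered, with $\E|X_0|^p<\infty$ for some $p\ge2$. Under {\rm(I)},
\[
\E\max_{t\le n}|S_t|^p\le C\big((n\,\E X_0^2)^{p/2}+\E M_n^p\big),
\]
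where $C$ depends only on $p$ and $\rho(\cdot)$.
\end{corollary}
The proof is at the end of Section~\ref{sec:p2}. In Shao's inequality \cite{Sh}, the last term is $n\E|X_0|^p$ times $\exp(C\sum_{j\le\log n}\rho^{2/p}(2^j))$, so a bounded constant requires $\sum_j\rho^{2/p}(2^j)<\infty$. We are not aware of an earlier proof under (I) for $p>2$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:iff}}\label{sec:p1}
Write $\P_n=\P/(n\oF(x))$, $\E_n=\E/(n\oF(x))$, $\mathbf X^n=x^{-1}X_{[1,n]}$ and
\[
\Delta_n(k,\vep)=\sum_{t=1}^n\P_n(|X_t|>\vep x,\ M_{t+k,n}>\vep x),\qquad L_n(\delta,\vep)=\P_n(E_n(\delta x,\vep x)).
\]
By stationarity, $\Delta_n(k,\delta)$ is the average in (AC$_0$) multiplied by $\oF(\delta x)/\oF(x)$, a factor which tends to $\delta^{-\alpha}$.

Assume statement~1. It suffices to prove convergence along an arbitrary choice $x=x(n)\in\Lambda_n$, which we now fix.

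\emph{Step 1: the tail process.} For $l\ge k$ we have $\liminf_n\Delta_n(k,1)\ge\P(\max_{k\le t\le l}|Y_t|>1)$. Letting $l\to\infty$ and then $k\to\infty$ shows that a.s.\ $|Y_t|\le1$ for all large $t$. Since $|Y_0|$ is unbounded and independent of $\Theta$, it follows that $\Theta_t\to0$ a.s. Thus $\nu^*$ is defined.

\emph{Step 2: convergence of coordinates.} We center the sample at its last exceedance, a standard device; cf.\ \cite{BS,KS}. Fix $\vep>0$. If $z_t\to0$ as $|t|\to\infty$ and $\|\z\|_\infty>\vep$, let $\z^\vep$ be the shift of $\z$ that moves the last entry of modulus greater than $\vep$ to time $0$. On $\{M_n>\vep x\}$, let $\tau$ be the last $t\le n$ with $|X_t|>\vep x$ and let $\mathbf Z=(\mathbf X^n)^\vep$. Define finite measures on $[0,1]\times(\R^d)^\Z$ by
\[
\mu_n^\vep=\P_n\big((\tau/n,\mathbf Z)\in\cdot\,,\ M_n>\vep x\big),\qquad
\mu^\vep={\rm Leb}\otimes\nu^*\big(\z^\vep\in\cdot\,,\ \|\z\|_\infty>\vep\big).
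\]
Let $\phi$ be continuous on $[0,1]$ and let $G$ be a bounded continuous function of the coordinates in $[-m,m]$. For $k>m$, decomposition according to the value of $\tau$ gives
\begin{align*}
\mu_n^\vep(\phi\otimes G)={}&\sum_{t=1}^n\phi(t/n)\,\E_n\big[G((x^{-1}X_{t+i})_i);\ |X_t|>\vep x,\ M_{t+1,t+k-1}\le\vep x\big]\\
&+O\big(k/n+\Delta_n(k,\vep)\big).
\end{align*}
Indeed, the terms with $t\le k$ or $t>n-k$ contribute $O(k/n)$, and for the other $t$ the two summands differ only if $|X_t|>\vep x$ and $M_{t+k,n}>\vep x$. By {\bf(RV$_\alpha$)} and $\P(|Y_i|=1)=0$, the sum converges to
\[
\int_0^1\phi(v)\,dv\cdot\vep^{-\alpha}\,\E\Big[G(\vep Y);\ \max_{0<i<k}|Y_i|\le1\Big].
\]
As $k\to\infty$ this tends to $\mu^\vep(\phi\otimes G)$, by \eqref{eq:palm}. In view of (AC$_0$), $\mu_n^\vep\to\mu^\vep$ weakly for the product topology.

\emph{Step 3: convergence in norm.} Let $0<\vep'\le\vep$. If $R_k(\mathbf Z)>\delta$, some interval $I\subset[1,n]$ at distance more than $k$ from $\tau$ has $\|X_I\|>\delta x$. Either $I$ contains no exceedance of $\vep'x$, or $[1,n]$ contains two such exceedances at distance more than $k$. Hence $\mu_n^\vep(R_k>\delta)\le L_n(\delta,\vep')+\Delta_n(k,\vep')$. Letting $n\to\infty$, $k\to\infty$ and $\vep'\downarrow0$, in this order, we get
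\begin{equation}\label{eq:tight}
\lim_{k\to\infty}\limsup_{n\to\infty}\mu_n^\vep(R_k>\delta)=0,\qquad\delta>0 .
\end{equation}
The set $\{R_k>\delta\}$ is open in the product topology, so $\mu^\vep(R_k>\delta)\to0$. As $R_k$ decreases in $k$, the measure $\mu^\vep$ is carried by $[0,1]\times\B$. Since $\vep$ is arbitrary, $Q\in\B$ a.s.

For a bounded Lipschitz function $\Psi$ on $[0,1]\times\B$, \eqref{eq:R} gives $|\Psi(v,\z)-\Psi(v,\z_{[-k,k]})|\le C(1\wedge R_k(\z))$, and $\Psi(v,\z_{[-k,k]})$ is continuous for the product topology. Step~2 and \eqref{eq:tight} therefore yield
\begin{equation}\label{eq:weak}
\mu_n^\vep\to\mu^\vep\quad\text{weakly on }[0,1]\times\B .
\end{equation}

\emph{Step 4: removal of $\vep$.} We have $\P_n(\|\mathbf X^n\|>1)\le L_n(1,\vep')+\oF(\vep'x)/\oF(x)$. Taking $\vep'$ small shows that $K=\limsup_n\P_n(\|\mathbf X^n\|>1)<\infty$. By \eqref{eq:weak}, $\nu^*(\|\z\|>1,\|\z\|_\infty>\vep)\le K$ for every $\vep$. Hence $\E\|Q\|^\alpha=\nu^*(\|\z\|>1)\le K$.

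Let $f\in\mathcal H$ vanish on $\{\|\z\|\le\delta\}$. By shift invariance,
\[
|\E_nf(\mathbf X^n)-\mu_n^\vep(f)|\le L_n(\delta,\vep)\sup|f| .
\]
The discontinuity set of $f$ is shift invariant and hence $\mu^\vep$-null, so $\mu_n^\vep(f)\to\nu^*(f\1_{\|\z\|_\infty>\vep})$. Now let $\vep\downarrow0$, using (LV) and $\nu^*(\|\z\|>\delta)<\infty$. This proves statement~2.

\emph{Step 5: the converse.} Assume statement~2 and fix $\delta>0$. Let $f_k(\z)$ be the number of $t$ with $|z_t|>\delta$ and $\sup_{s\ge t+k}|z_s|\le\delta$. Then $f_k\le k$, and $f_k$ is continuous at every $\z$ without an entry of modulus $\delta$. So $f_k\in\mathcal H$, and uniformly for $x\in\Lambda_n$,
\[
\Delta_n(k,\delta)=\frac{\oF(\delta x)}{\oF(x)}-\E_nf_k(\mathbf X^n)\to\delta^{-\alpha}-\nu^*(f_k).
\]
By monotone convergence, $\nu^*(f_k)\to\delta^{-\alpha}\sum_t\E|Q_t|^\alpha=\delta^{-\alpha}$. This is (AC$_0$).

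Next let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Taking the supremum over finite intervals, put
\[
g_\vep(\z)=\sup_I\chi(\|\z_I\|/\delta)\,\big(1-\chi(\|\z_I\|_\infty/(2\vep))\big).
\]
This function is Lipschitz, shift invariant and at most $\1_{\|\z\|>\delta/2}$, and $L_n(\delta,\vep)\le\E_ng_\vep(\mathbf X^n)$. If $\|\z_I\|_\infty\le2\vep$, then $\|\z_I\|\le2\vep(2k+1)+2R_k(\z)$ for all $k$. Hence, for each $\z\in\B$, $g_\vep(\z)=0$ when $\vep$ is small. Dominated convergence gives $\nu^*(g_\vep)\to0$, and (LV) follows from \eqref{eq:LD}. \qed

\subsection{Two inequalities for $\rho$-mixing sequences}\label{sec:p2}
Assume (I). The first lemma separates a forward from a backward stopping time. For $\phi$-mixing sequences such a bound is immediate, and an argument of this kind underlies the inequalities of Peligrad \cite{Pe}. For $\rho$-mixing we use a Whitney decomposition of a triangle, as in the lemma of Christ and Kiselev \cite{CK}.

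\begin{lemma}\label{le:sep}
Let $\sigma$ and $\tau$ take values in $[1,n]\cup\{\infty\}$ and $[1,n]\cup\{-\infty\}$, respectively. Suppose that $\{\sigma=s\}$ is determined by $(X_i)_{i\le s}$, that $\{\tau=t\}$ is determined by $(X_i)_{i\ge t}$, and that $\P(\sigma<\infty)\le w$ and $\P(\tau>-\infty)\le w$. Then
\[
\P(\tau-\sigma\ge g)\le(w+\kappa(g))\,w,\qquad g\ge2 .
\]
\end{lemma}

\begin{proof}
Let $D_{j,i}=[i2^j,(i+1)2^j)$. For positive integers $s,t$ with $t-s\ge2$, the numbers $d_j=[t/2^j]-[s/2^j]$ are non-increasing in $j$ and eventually zero. Let $j$ be the last index with $d_j\ge2$. Then $d_{j+1}\le1$, so $d_j\in\{2,3\}$ and $t-s<2^{j+2}$. The condition $d_j\ge2>d_{j+1}$ depends only on the two intervals of level $j$ containing $s$ and $t$. Hence $\{(s,t):t-s\ge g\}$ is covered by a family of pairwise disjoint squares $D_{j,i}\times D_{j,i+e}$ with $e\in\{2,3\}$ and $2^{j+2}>g$.

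Put $A_{j,i}=\{\sigma\in D_{j,i}\}$ and $B_{j,i}=\{\tau\in D_{j,i}\}$. The two sides of each square are more than $2^j$ apart, so
\[
\P(A_{j,i}\cap B_{j,i+e})\le\P(A_{j,i})\P(B_{j,i+e})+\rho(2^j)\sqrt{\P(A_{j,i})\P(B_{j,i+e})}.
\]
Since the squares are disjoint, the products add up to at most $w^2$. For fixed $j$, the events $A_{j,i}$ are disjoint, and so are the $B_{j,i}$. By the Cauchy--Schwarz inequality, the square roots with given $j$ and $e$ add up to at most $w$. Summation over $e$ and $j$ completes the proof.
\end{proof}

The second lemma is an analogue of the inequality of Hoffmann-J{\o}rgensen \cite{HJ} for independent variables.

\begin{lemma}\label{le:hj}
For an admissible norm let $W(y)=\P(\|X_{[1,n]}\|>y)$. For $y>0$ and $g\ge2$,
\begin{align}
\P(E_n(3y,y/g))&\le(W(y)+\kappa(g))\,W(y),\label{eq:hj1}\\
W(3y)&\le\P(M_n>y/g)+(W(y)+\kappa(g))\,W(y).\label{eq:hj2}
\end{align}
\end{lemma}

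\begin{proof}
Let $\sigma$ be the first $s\le n$ with $\|X_{[1,s]}\|>y$, and let $\tau$ be the last $t\ge1$ with $\|X_{[t,n]}\|>y$. Both are finite exactly when $\|X_{[1,n]}\|>y$. Suppose that $E_n(3y,y/g)$ occurs, with interval $I$, and that $\tau-\sigma<g$. Then $I$ splits into a subinterval of $[1,\sigma)$, at most $g$ points of $[\sigma,\tau]$, and a subinterval of $(\tau,n]$. On each piece $X$ has norm at most $y$, which contradicts $\|X_I\|>3y$. So $E_n(3y,y/g)\subset\{\tau-\sigma\ge g\}$, and Lemma~\ref{le:sep} gives \eqref{eq:hj1}. Taking $I=[1,n]$ gives \eqref{eq:hj2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ros}]
Let $U=\|X_{[1,n]}\|_S$ and $\gamma=3^{-p}/2$. Choose $g$ with $\kappa(g)\le\gamma/2$, and let $b^2=2\E U^2/\gamma$, so that $W(b)\le\gamma/2$. By \eqref{eq:hj2},
\[
W(3y)\le\P(gM_n>y)+\gamma W(y)+\1_{y<b},\qquad y>0 .
\]
Integration against $py^{p-1}dy$ gives $\gamma\,\E U^p\le g^p\E M_n^p+b^p$. It remains to note that $\max_{t\le n}|S_t|\le U\le2\max_{t\le n}|S_t|$ and that $b^2\le Cn\E X_0^2$ by \eqref{eq:shao}.
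\end{proof}

\subsection{Proof of Theorem~\ref{th:mix}}\label{sec:p3}
We first prove \eqref{eq:acbound}. Let $N$ be the number of $t\in[1,2n]$ with $|X_t|>y$, and let $w=\P(N\ge1)\le2n\oF(y)$. We may assume $w\le1/16$, since otherwise the bound is trivial. Fix $g\ge2$ with $\kappa(g)\le1/16$. Let $\sigma_m$ and $\tau_m$ be the times of the $m$th exceedance in $[1,2n]$, counted from the left and from the right. If $N\ge2m+g$, then $\tau_m-\sigma_m\ge g$. Lemma~\ref{le:sep} gives
\[
\P(N\ge2m+g)\le\tfrac18\P(N\ge m),\qquad m\ge1 .
\]
With $m_i=2^i(g+1)-g$ we obtain $\P(N\ge m_i)\le8^{-i}w$, and therefore
\[
\E N^2\le\sum_{i\ge0}m_{i+1}^2\P(N\ge m_i)\le8(g+1)^2w .
\]
By stationarity, the Cauchy--Schwarz inequality and Lemma~\ref{le:sep},
\[
n\P(|X_0|>y,\ M_{k,n}>y)\le\E\big[N\1_{\tau_1-\sigma_1\ge k}\big]\le\sqrt8\,(g+1)\,w\,(w+\kappa(k))^{1/2}.
\]
Division by $n\oF(y)$ proves \eqref{eq:acbound}. Since $n\oF(\delta x_n)\to0$, (AC) follows.

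Now assume condition~4. As $p_n\to0$, we may decrease $\eta$ so that $q=1/\eta>\alpha+1$ and $W(b_n)\to0$, where $b_n=x_np_n^\eta$. Fix $g_0$ with $\kappa(g_0)\le3^{-q}/2$. For large $n$, \eqref{eq:hj2} gives
\[
W(3y)\le n\oF(y/g_0)+3^{-q}W(y),\qquad y\ge b_n .
\]
For $y\ge b_n$, let $m$ be the largest integer with $3^{-m}y\ge b_n$. Iterating $m$ times and using \eqref{eq:potter} and $q>\alpha+1$, we find
\[
W(y)\le\sum_{i=1}^m3^{-q(i-1)}n\oF(3^{-i}y/g_0)+3^{-qm}\le Cn\oF(y)+(3b_n/y)^q .
\]
For $x\ge x_n$, \eqref{eq:potter} also gives $(b_n/x)^q=n\oF(x_n)(x_n/x)^q\le Cn\oF(x)$. Since $b_n=o(x_n)$, for each $\delta>0$ there is a constant $C_\delta$ such that, for large $n$,
\[
W(\delta x/3)\le C_\delta\,n\oF(x),\qquad x\ge x_n .
\]
For any $g\ge2$ and $\vep\le\delta/(3g)$, inequality \eqref{eq:hj1} now yields
\[
\sup_{x\ge x_n}\frac{\P(E_n(\delta x,\vep x))}{n\oF(x)}\le C_\delta\big(C_\delta p_n+\kappa(g)\big).
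\]
Letting $n\to\infty$, $\vep\downarrow0$ and $g\to\infty$ proves (LV). \qed

\subsection{Proof of Theorem~\ref{th:sharp}}\label{sec:p4}
As in the counterexample of Smith \cite{Sm}, large values will recur after delays that grow with their size. We spread the delays over many dyadic scales in order to control $\rho$.

\emph{Construction.} The hypothesis on $r$ means that $\Sigma(y)=\sum_{1\le l\le\log y}r(l)/(\pi l)\to\infty$. Choose $y_0$ with $\Sigma(y_0)\ge1$. For $y>y_0$ define a probability distribution on $\mathbb N$ by
\[
q_y(l)=\frac{r(l)}{\pi l\,\Sigma(y)}\1_{l\le\log y}\le\frac{r(l)}{\pi l},
\]
and let $\mu(dy)=\alpha y^{-\alpha-1}dy$ on $(y_0,\infty)$. Let $\Pi$ be a Poisson process of \emph{items}, with intensity measure $\lambda$, of two types. For each $s\in\Z$, \emph{singles} $(s,y)$ have intensity $\mu(dy)$ and visit time $s$. For each $s\in\Z$ and $l\ge1$, \emph{pairs} $(s,s+l,y)$ have intensity $q_y(l)\mu(dy)$ and visit times $s$ and $s+l$. We call $y$ the size of the item. Let $X_t$ be the largest size of an item visiting $t$, and $X_t=0$ if there is none. This sequence is stationary and ergodic, being a factor of an iid sequence.

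The sizes of the items visiting a given time have intensity $3\mu$, so $\oF(x)\sim3x^{-\alpha}$. For $t\ge1$ and $x>y_0$,
\[
\P(X_0>x,X_t>x)\le9x^{-2\alpha}+\int_x^\infty q_y(t)\,\mu(dy)=o(x^{-\alpha}).
\]
Hence {\bf(RV$_\alpha$)} holds with $\Theta_t=0$ for $t\ne0$. Counting the items that visit $[1,n]$ gives
\begin{equation}\label{eq:max}
-\log\P(M_n\le x)=\int_x^\infty\Big(3n-\sum_{l\ge1}(n-l)_+q_y(l)\Big)\mu(dy).
\end{equation}
The right-hand side is $2nx^{-\alpha}+O(x^{-\alpha}\log x)$, which proves part~1.

\emph{Mixing.} Fix $g\ge1$. Call a pair a \emph{bridge} if it visits both $(-\infty,0]$ and $[g,\infty)$. Deleting the bridges makes $(X_t)_{t\le0}$ and $(X_t)_{t\ge g}$ independent. Their expected number is at most $\int_{e^g}^\infty\log y\,\mu(dy)=O(ge^{-\alpha g})$, so the sequence is geometrically $\beta$-mixing.

To bound $\rho(g)$ we reduce to a linear problem, as Kolmogorov and Rozanov \cite{KR} did for Gaussian sequences. On the items visiting $(-\infty,0]$, let $\Phi_-$ send a bridge $(s,t,y)$ to the single $(s,y)$ and fix all other items. On the items visiting $[g,\infty)$, let $\Phi_+$ send a bridge $(s,t,y)$ to $(t,y)$ and fix all other items. Then $(X_t)_{t\le0}$ is a function of the point process $\Phi_-(\Pi)$, and $(X_t)_{t\ge g}$ is a function of $\Phi_+(\Pi)$.

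Let $\mathcal K_\pm\subset L^2(\lambda)$ be the closed subspace of functions $v_\pm\circ\Phi_\pm$, extended by zero outside the domain of $\Phi_\pm$. The two domains meet in the bridges. Hilbert's inequality, which says that the matrix $(1/(i+j+1))_{i,j\ge0}$ has norm $\pi$ on $\ell^2$, gives
\begin{align*}
|\langle v_-\circ\Phi_-,v_+\circ\Phi_+\rangle|
&\le\frac{r(g)}\pi\int\sum_{s\le0,\,t\ge g}\frac{|v_-(s,y)|\,|v_+(t,y)|}{t-s}\,\mu(dy)\\
&\le r(g)\int\Big(\sum_{s\le0}v_-(s,y)^2\Big)^{1/2}\Big(\sum_{t\ge g}v_+(t,y)^2\Big)^{1/2}\mu(dy)\\
&\le r(g)\,\|v_-\circ\Phi_-\|_{L^2(\lambda)}\|v_+\circ\Phi_+\|_{L^2(\lambda)} .
\end{align*}
In the last step we used the Cauchy--Schwarz inequality and the contribution of the singles to the two norms. Thus the product of the orthogonal projections onto $\mathcal K_-$ and $\mathcal K_+$ has norm at most $r(g)$, and its $k$th tensor power has norm at most $r(g)^k\le r(g)$.

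The Fock space representation \cite[Theorem~18.6]{LP} states that square integrable functions $F_\pm$ of $\Pi$ satisfy
\[
{\rm cov}(F_-,F_+)=\sum_{k\ge1}\frac1{k!}\langle T_kF_-,T_kF_+\rangle_{L^2(\lambda^k)} .
\]
Here $T_kF(\omega_1,\dots,\omega_k)=\E D_{\omega_1}\cdots D_{\omega_k}F$ and $D_\omega F=F(\Pi+\delta_\omega)-F(\Pi)$. If $F_\pm$ is a function of $\Phi_\pm(\Pi)$, then $T_kF_\pm$ depends on $\omega_i$ only through $\Phi_\pm(\omega_i)$, and it vanishes if some $\omega_i$ is outside the domain. So $T_kF_\pm\in\mathcal K_\pm^{\otimes k}$. By the Cauchy--Schwarz inequality and the same representation for the variances, $|{\rm cov}(F_-,F_+)|\le r(g)({\rm var}\,F_-\,{\rm var}\,F_+)^{1/2}$. Hence $\rho(g)\le r(g)$.

\emph{Ruin.} Let $\alpha>1$, $\delta\in(0,1/2)$, $T>0$, $K>1+4\delta+cT$ and $n=[Tu]$. Call an item \emph{critical} if its first visit is at a time $s\in[1,n]$, its size satisfies $y\le Ku$, and $y$ times its number of visits exceeds $(1+4\delta)u+cs$. The expected number of critical items is
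\[
\lambda_u\sim u^{1-\alpha}\Big((1+2^\alpha)\int_0^T(1+4\delta+cv)^{-\alpha}dv-2TK^{-\alpha}\Big).
\]
Let $\mathcal G$ be the set of configurations for which $X_t\le\delta u$ and $|S_t-t\E X_0|\le\delta u$ for all $t\in[1,2n]$. By the ergodic theorem, $\P(\Pi\in\mathcal G)\to1$. A configuration in $\mathcal G$ has no critical item. If we add one, then at its last visit $t\le s+\log(Ku)$ we have, for large $u$,
\[
S_t-t\E X_0-ct>-\delta u+\big((1+4\delta)u+cs-2\delta u\big)-cs-c\log(Ku)>u .
\]
At most one critical item $\omega\in\Pi$ can satisfy $\Pi-\delta_\omega\in\mathcal G$. By the Mecke equation \cite[Theorem~4.1]{LP}, the ruin probability is therefore at least $\lambda_u\P(\Pi\in\mathcal G)$. Divide by $u\oF(u)\sim3u^{1-\alpha}$ and let $u\to\infty$, $K\to\infty$, $\delta\downarrow0$ and $T\to\infty$. This proves part~2. \qed

\begin{remark}
Let $U$ be a random variable in $(0,1)$, and take instead for $q_y$ the law of $\lceil y^{\alpha U}\rceil$. The sequence again satisfies {\bf(RV$_\alpha$)} with $\Theta_t=0$ for $t\ne0$. For $m_n=[n^\beta]$ with $0<\beta<1$ and $\P(U=\beta)=0$, formula \eqref{eq:max} and dominated convergence give
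\[
\frac{\P(M_{m_n}>a_n)}{m_n\oF(a_n)}\to1-\frac13\P(U<\beta).
\]
If $U\equiv\beta_0$, anti-clustering at the levels $\delta a_n$ over blocks of length $m_n$ therefore fails for $\beta>\beta_0$. It holds for $\beta<\beta_0$, because two exceedances within distance $m_n$ then come from distinct items. These are examples of the two kinds asked for by Bai et al.\ \cite[Section~1.4]{BKW}.
\end{remark}

\subsection{Proof of Corollary~\ref{co:sums}}\label{sec:p5}
In all cases $p_n\to0$, so only condition~4 of Theorem~\ref{th:mix} has to be checked. If $x_n/a_n\to\infty$, then \eqref{eq:potter} gives $a_n\le Cx_np_n^{1/(\alpha+1)}$, and it suffices that $\|X_{[1,n]}\|=O_\P(a_n)$. If $x_n\ge n^{\beta'}$, then $p_n\ge x_n^{-\alpha-1}$ for large $n$, and it suffices that $\|X_{[1,n]}\|=O_\P(n^\beta)$ for some $\beta<\beta'$.

For $\|\cdot\|_S$, put $b_n=a_n$ if $\alpha<2$ and $b_n=n^{(1+\delta)/2}$ if $\alpha\ge2$. Then $\limsup_n\P(M_n>Kb_n)\le K^{-\alpha}$. For fixed $K$, Karamata's theorem \cite{BGT} and the centering assumptions give
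\[
n\,\E|X_0|^2\1_{|X_0|\le Kb_n}=O(b_n^2),\qquad n\,\big|\E X_0\1_{|X_0|\le Kb_n}\big|=O(b_n).
\]
Applying \eqref{eq:shao} to the coordinates of the centered truncated variables, and then taking $K$ large, we obtain $\|X_{[1,n]}\|_S=O_\P(b_n)$.

For $p>\alpha$, the same truncation and $n\E|X_0|^p\1_{|X_0|\le Ka_n}=O(a_n^p)$ give $\|X_{[1,n]}\|_p=O_\P(a_n)$. For $p\le\alpha$, take $p'<p$ close to $p$. Then $\|X_{[1,n]}\|_p\le\|X_{[1,n]}\|_{p'}=O_\P(n^{1/p'})$ by Markov's inequality. \qed

\subsection{Proof of Theorem~\ref{th:ruin}}\label{sec:p6}
Let $u\to\infty$ along an arbitrary sequence, with $c=c(u)$ in the permitted range, and put $m=u/c\to\infty$. Fix a finite $T$ and let $n=[Tm]$. We need (AC$_0$) and (LV) for sets $(\Lambda_j)$ which, for large $u$, satisfy
\begin{equation}\label{eq:range}
u\in\Lambda_n,\qquad cj/2\in\Lambda_j\quad\text{for all }j\ge n .
\end{equation}
In case~1, take $\Lambda_j=[C_1j,C_2j]$ with $C_1$ small and $C_2$ large. In case~2, choose $\beta$ with $\max(1/\alpha,1/2)<\beta<1/(1+\gamma)$ and take $\Lambda_j=[j^\beta,\infty)$. Corollary~\ref{co:sums} applies to these sets. Moreover, $cm^{1-\beta}\ge u^{1-\beta(1+\gamma)}\to\infty$, which gives \eqref{eq:range}. Passing to a subsequence along which $n$ is strictly increasing, we may use Section~\ref{sec:p1} with $x=u$.

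Put $G=\max_{0\le t\le n}(S_t/u-t/m)$, so that $\psi(u,c,T)=\P(G>1)$. On $\{M_n>\vep u\}$, let $\tau$ and $\mathbf Z$ be as in Step~2 of Section~\ref{sec:p1}, and let $s_j=\sum_{i\le j}Z_i$. Then
\[
G=\max_{-\tau\le j\le n-\tau}\big(s_j-(\tau+j)/m\big),\qquad h(\mathbf Z)=\max_{-\tau\le j\le n-\tau}s_j .
\]
We claim that for every $k\ge1$,
\begin{equation}\label{eq:G}
\big|G-(h(\mathbf Z)-\tau/m)_+\big|\le R_k(\mathbf Z)+k/m .
\end{equation}
For the upper bound on $G$, the terms with $j<-k$ are at most $R_k(\mathbf Z)$, and the others are at most $h(\mathbf Z)-(\tau-k)/m$. For the lower bound, note that $G\ge0$, let $j^*$ attain $h(\mathbf Z)$, and use the index $j=j^*\wedge k$, for which $s_j\ge h(\mathbf Z)-R_k(\mathbf Z)$.

The function $h$ is Lipschitz for $\|\cdot\|_S$ and shift invariant, and $|\tau/m-T\tau/n|\le1/m$. The set $\{h(\z)-Tv=1\}$ is $\mu^\vep$-null because $v$ is uniformly distributed. Hence \eqref{eq:tight}, \eqref{eq:weak} and \eqref{eq:G} give
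\[
\P_n(G>1,\ M_n>\vep u)\to\int_0^1\nu^*\big(h(\z)>1+Tv,\ \|\z\|_\infty>\vep\big)\,dv .
\]
Since $G>1$ implies $\|X_{[1,n]}\|_S>u$, we also have $\P_n(G>1,M_n\le\vep u)\le L_n(1,\vep)$. Letting $\vep\downarrow0$ and using (LV),
\[
\frac{\psi(u,c,T)}{n\oF(u)}\to\E h(Q)^\alpha\int_0^1(1+Tv)^{-\alpha}dv .
\]
The limit is finite because $h(Q)\le\|Q\|_S$. As $n\sim Tu/c$, this is \eqref{eq:ruin} for finite $T$.

For the infinite horizon we use dyadic time blocks, as in \cite{MW}. Ruin at a time $t\in(2^ln,2^{l+1}n]$ implies $\|X_{[1,2^{l+1}n]}\|_S>2^lcn$. By \eqref{eq:range}, we may apply \eqref{eq:LD} with $f=\1_{\|\z\|_S>1}$ to all these events. For large $u$ this gives
\[
\psi(u,c,\infty)-\psi(u,c,T)\le(\E\|Q\|_S^\alpha+1)\sum_{l\ge0}2^{l+1}n\oF(2^lcn)\le Cn\oF(cn),
\]
where the last step uses Potter's bounds and $\alpha>1$, and $C$ does not depend on $T$. Finally, $n\oF(cn)\sim T^{1-\alpha}u\oF(u)/c$. Letting $T\to\infty$ proves \eqref{eq:ruin} for $T=\infty$. \qed

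\end{document}
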